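\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hr}{H^1_{\mathbf r}}
\newcommand{\sigc}{{\sigma_c}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\dive}{div}

\title[Scattering for the inhomogeneous NLS]{A monotonicity formula and energy scattering for the focusing Schr\"odinger equation with spatially growing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dinh, Majdoub and Saanouni on scattering below the ground state for radial solutions of $i\partial_tu+\Delta u=-|x|^b|u|^{p-1}u$, $b>0$. A suitable Morawetz action of $u(t,x)u(t,y)$ is shown to be monotone, with no error term. This gives a global space-time bound in all dimensions $N\geq2$, and scattering follows from one application of the usual Strichartz estimates. Neither a scattering criterion nor a small data theory is needed. With one more linear estimate, the argument also covers the powers left open by these authors.
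\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the long time behavior of solutions to
\begin{equation}\label{INLS}
i\partial_tu+\Delta u=-|x|^b|u|^{p-1}u,\qquad (t,x)\in\R_+\times\R^N,
\end{equation}
with data $u_0$ in the space $\Hr$ of radial functions in $H^1(\R^N)$. We always assume
\begin{equation}\label{range}
N\geq2,\quad b>0,\quad p>\max\Big\{\frac{N+4+2b}{N},1+\frac{2b}{N-1}\Big\},\quad p<\frac{N+2+2b}{N-2}\ \text{ if }N\geq3.
\end{equation}
The radial setting, in which the decay of $u$ compensates for the growth of $|x|^b$, goes back to Chen and Guo \cite{CG}. The mass and the energy are
\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac{P(u)}{p+1},\qquad\text{where}\quad P(u):=\int|x|^b|u|^{p+1}dx.
\]
The scaling of the equation singles out the exponents
\[
A:=\frac{N(p-1)-2b}{2}>2,\qquad B:=p+1-A>0,\qquad \sigc:=\frac{B}{A-2}.
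\]
Our purpose is to give a simple proof of the following result of Dinh, Majdoub and Saanouni.

\begin{theorem}[{\cite[Theorem 1.2]{DMS}}]\label{theo-main}
Let $N\geq2$, $b>0$, $p>\frac{N+4}{N}+\frac{2b}{N-1}$, with $p<\frac{N+2+2b}{N-2}$ when $N\geq3$. Denote by $Q\in\Hr$ the unique positive radial solution of
\begin{equation}\label{equ-Q}
-\Delta Q+Q-|x|^bQ^p=0.
\end{equation}
If $u_0\in\Hr$ satisfies
\begin{equation}\label{threshold}
E(u_0)M(u_0)^{\sigc}<E(Q)M(Q)^{\sigc},\qquad
\|\nabla u_0\|_{L^2}\|u_0\|_{L^2}^{\sigc}<\|\nabla Q\|_{L^2}\|Q\|_{L^2}^{\sigc},
\end{equation}
then the solution of \eqref{INLS} is global, and $\|u(t)-e^{it\Delta}u^+\|_{H^1}\to0$ as $t\to\infty$ for some $u^+\in\Hr$.
\end{theorem}

\begin{remark}
The uniqueness of $Q$, established in \cite{DMS}, serves only to name the threshold. We construct a positive radial solution of \eqref{equ-Q} in Lemma \ref{lem-GN} and prove the theorem for it. No lemma of \cite{DMS} enters the argument.
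\end{remark}

The proof in \cite{DMS}, the only one known to us, follows the method of Dodson and Murphy \cite{DM}; see also \cite{ADM} for two dimensions and \cite{Murphy} for decaying coefficients. In that method the localized virial identity has error terms which accumulate in time, so it only gives $\int_IP(u)\,dt\lesssim|I|^\beta$ for some $0<\beta<1$. Most of the work consists in passing from this bound to scattering, along the lines of Tao's criterion \cite{Tao}. One finds times at which the local mass is small, treats the recent and the distant past separately in Duhamel's formula, and applies a small data theory built on Strichartz estimates for non-admissible pairs. The distant past requires a different argument when $N=2$.

These steps become unnecessary once the error terms are removed. We exhibit a bounded nondecreasing quantity, and it yields
\begin{equation}\label{mora}
\int_0^\infty\Big(\int\scal{x}^{-3}|u(t,x)|^2dx\Big)^2dt<\infty,\qquad \scal{x}:=(1+|x|^2)^{1/2}.
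\end{equation}
From here one concludes as for a defocusing equation \cite{CKSTT,TVZ}. Two observations lead to \eqref{mora}.
\begin{itemize}
\item We truncate the amplitude of $u$ instead of multiplying $u$ by a cutoff. Large amplitudes are controlled by the sharp Gagliardo--Nirenberg inequality and small ones by the mass-critical one. Both contributions are absorbed by the kinetic term.
\item We apply the Morawetz identity to $u(t,x)u(t,y)$ on $\R^{2N}$. Since $2N\geq4$, the bilaplacian term has the good sign, even for $N=2$.
\end{itemize}

Weights of virial type near the origin and of Morawetz type at infinity come from \cite{OT,DM}. Two-particle Morawetz estimates were introduced in \cite{CKSTT}, and tensor products were used to reach low dimensions in \cite{CHVZ,CGT}. Focusing versions appear in \cite{Dodson,DM2} and in the work of Su and Zhao \cite{SZ}, who absorb the exterior potential energy of an almost periodic solution by a weighted Sobolev inequality. The weights in those interaction estimates depend on the relative positions of the particles. Ours is simply a radial function on $\R^{2N}$.

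The same monotonicity closes the gap pointed out in \cite[Remark 1.2]{DMS}.

\begin{theorem}\label{theo-gap}
The conclusion of Theorem \ref{theo-main} holds for all $N,b,p$ as in \eqref{range} and all $u_0\in\Hr$ satisfying \eqref{threshold}.
\end{theorem}

Section \ref{S2} contains two Gagliardo--Nirenberg inequalities and Section \ref{S3} the local theory. Theorem \ref{theo-main} is proved in Section \ref{S4}. Section \ref{S5}, which is not needed for Theorem \ref{theo-main}, gives the additions required for Theorem \ref{theo-gap}.

\section{Gagliardo--Nirenberg inequalities}\label{S2}

Set $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$. Implicit constants may depend on $N$, $b$, $p$, on the exponents chosen below, and on an upper bound for the $H^1$ norms of the functions involved. Besides Sobolev's inequality, we use Hardy's inequality
\begin{equation}\label{Hardy}
\||x|^{-1}g\|_{L^\rho}\leq\frac{\rho}{N-\rho}\|\nabla g\|_{L^\rho},\qquad g\in W^{1,\rho}(\R^N),\quad 1\leq\rho<N,
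\end{equation}
the compactness of $\Hr\subset L^\rho$ for $2<\rho<2^*$ \cite{Strauss}, and the radial Sobolev inequality \cite{Strauss,CO}
\begin{equation}\label{radial}
|x|^\sigma|f(x)|\leq C(N,\sigma)\|f\|_{H^1},\qquad f\in\Hr,\quad \frac{N-2}{2}<\sigma\leq\frac{N-1}{2}.
\end{equation}
In particular,
\begin{equation}\label{decay}
\min\{|f(x)|,1\}^2\lesssim\scal{x}^{-1},\qquad f\in\Hr.
\end{equation}

\begin{lemma}\label{lem-alpha}
There is $\alpha\in(0,p-1)$ with $(N-2)\alpha<4$ such that
\begin{equation}\label{alpha}
|x|^b|f|^{p-1}\lesssim|f|^\alpha,\qquad f\in\Hr.
\end{equation}
Under the assumptions of Theorem \ref{theo-main} one can take $\alpha>\frac4N$.
\end{lemma}

\begin{proof}
By \eqref{radial}, the estimate holds with $\alpha=p-1-b/\sigma$. For $N=2$ take $\sigma=\frac12$. For $N\geq3$ these values of $\alpha$ fill the interval $\big(p-1-\frac{2b}{N-2},\,p-1-\frac{2b}{N-1}\big]$. Its left endpoint is less than $\frac4{N-2}$. Its right endpoint is positive, and exceeds $\frac4N$ in the setting of Theorem \ref{theo-main}.
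\end{proof}

We fix such an $\alpha$. The sharp inequality follows from Weinstein's argument \cite{Weinstein}, as in \cite{CG,DMS}.

\begin{lemma}\label{lem-GN}
There is a positive solution $Q\in\Hr$ of \eqref{equ-Q} such that, for all $f\in\Hr$,
\begin{equation}\label{GN}
\frac{A}{p+1}P(f)\leq\Lambda(f)^{A-2}\|\nabla f\|_{L^2}^2,\qquad
\Lambda(f):=\frac{\|\nabla f\|_{L^2}\|f\|_{L^2}^{\sigc}}{\|\nabla Q\|_{L^2}\|Q\|_{L^2}^{\sigc}},
\end{equation}
with equality for $f=Q$.
\end{lemma}

\begin{proof}
The quotient $J(f)=P(f)\|\nabla f\|_{L^2}^{-A}\|f\|_{L^2}^{-B}$ is invariant under dilations and multiplication by constants, and $J(|f|)\geq J(f)$. So it has a maximizing sequence $f_j\geq0$ in $\Hr$ with $\|f_j\|_{L^2}=\|\nabla f_j\|_{L^2}=1$. A subsequence converges to some $Q\geq0$, weakly in $\Hr$ and strongly in $L^{\alpha+2}$. By \eqref{alpha}, $|P(f_j)-P(Q)|\lesssim\|f_j-Q\|_{L^{\alpha+2}}\to0$. Hence $Q\neq0$ and $Q$ maximizes $J$. After a dilation and a multiplication by a constant, we have
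\[
\frac{\|\nabla Q\|_{L^2}^2}{A}=\frac{\|Q\|_{L^2}^2}{B}=\frac{P(Q)}{p+1}.
\]
With this normalization the Euler--Lagrange equation of $J$ is \eqref{equ-Q}, and $J(f)\leq J(Q)$ is \eqref{GN}. Finally, $Q=(1-\Delta)^{-1}(|x|^bQ^p)>0$.
\end{proof}

The second inequality is a mass-critical one of Caffarelli--Kohn--Nirenberg type \cite{CKN}. It matters that its constant does not depend on the weight.

\begin{lemma}\label{lem-wGN}
Let $w\in C^1(\R^N\setminus\{0\})$ be positive and bounded, with $|x||\nabla w|\leq\frac32w$. Then
\[
\int w|f|^{2+\frac4N}dx\leq C(N)\|f\|_{L^2}^{\frac4N}\int w|\nabla f|^2dx,\qquad f\in H^1(\R^N).
\]
\end{lemma}

\begin{proof}
By density we may take $f\in C_0^\infty$. Call the integrals on the left and on the right $I$ and $K$. The function $g=(w|f|^{2+\frac4N})^{1-\frac1N}$ belongs to $W^{1,1}$, and
\[
|\nabla g|\leq\frac{3(N-1)}{2N}\frac{g}{|x|}+C(N)\big(w|\nabla f|^2\big)^{\frac12}\big(w|f|^{2+\frac4N}\big)^{\frac12-\frac1N}|f|^{\frac2N}.
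\]
By \eqref{Hardy} with $\rho=1$, the integral of the first term on the right is at most $\frac3{2N}\|\nabla g\|_{L^1}\leq\frac34\|\nabla g\|_{L^1}$, so it can be absorbed. The inequalities of Sobolev and H\"older now give
\[
I^{1-\frac1N}=\|g\|_{L^{\frac N{N-1}}}\leq C(N)\|\nabla g\|_{L^1}\leq C(N)K^{\frac12}I^{\frac12-\frac1N}\|f\|_{L^2}^{\frac2N}.\qedhere
\]
\end{proof}

\section{Local well-posedness}\label{S3}

A pair $(q,r)$ is called admissible if $\frac2q+\frac Nr=\frac N2$ and $2\leq r<2^*$. The Strichartz estimates \cite[Theorem 2.3.3]{Cazenave} state that, for admissible pairs $(q,r)$, $(\tilde q,\tilde r)$ and $t_0\in I$,
\[
\|u\|_{L^q(I,L^r)}\leq C\|u(t_0)\|_{L^2}+C\|(i\partial_t+\Delta)u\|_{L^{\tilde q'}(I,L^{\tilde r'})},
\]
with $C$ independent of the interval $I$. To each $n>\frac N2$ we associate
\begin{equation}\label{exponents}
q=\frac{4n}{N},\qquad r=\frac{2n}{n-1},\qquad k=\frac{2n}{2n-N}.
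\end{equation}
Then $(q,r)$ is admissible, $\frac1{r'}=\frac1n+\frac1r$ and $\frac1{q'}=\frac1k+\frac1q$.

Write $F(u)=|x|^b|u|^{p-1}u$. By \eqref{alpha}, $|F(u)|\lesssim|u|^{\alpha+1}$ and $|\nabla F(u)|\lesssim|u|^\alpha|\nabla u|+|x|^{-1}|u|^{\alpha+1}$. As in \cite{DMS}, we treat the last term by \eqref{Hardy} with $g=|u|^{\alpha+1}$ and $\rho=r'<2$. H\"older's inequality then gives, for $u\in L^\infty(I,\Hr)$,
\begin{equation}\label{nonlinear}
\|F(u)\|_{L^{q'}(I,W^{1,r'})}\lesssim\||u|^\alpha\|_{L^k(I,L^n)}\|u\|_{L^q(I,W^{1,r})}.
\end{equation}

\begin{proposition}\label{prop-lwp}
For $u_0\in\Hr$, equation \eqref{INLS} has a unique maximal solution $u\in C([0,T^*),\Hr)$, and $T^*=\infty$ if $u$ is bounded in $H^1$. Mass and energy are conserved. On compact time intervals, $u\in L^qW^{1,r}$ for every admissible pair and $F(u)\in L^{q'}W^{1,r'}$ for some admissible pair.
\end{proposition}

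\begin{proof}
We use Kato's fixed point argument \cite{Kato}. Choose $n>\frac N2$ with $2\leq\alpha n<2^*$, so that $\||u|^\alpha\|_{L^k(I,L^n)}\lesssim|I|^{1/k}$. Along with \eqref{nonlinear} we then have
\[
\|F(u)-F(v)\|_{L^{q'}(I,L^{r'})}\lesssim|I|^{1/k}\|u-v\|_{L^q(I,L^r)}.
\]
If $|I|$ is small in terms of $\|u_0\|_{H^1}$, the Duhamel map is therefore a contraction, for the $L^q(I,L^r)$ distance, on a ball of $L^\infty(I,\Hr)\cap L^q(I,W^{1,r})$. The same estimate gives uniqueness in $C(I,\Hr)\subset L^q(I,L^r)$, and the Strichartz estimates give the stated regularity.

It remains to check the conservation laws. By \eqref{alpha}, on a compact interval $u$ also solves $i\partial_tu+\Delta u=-g(x,u)$, where $g(x,u)=\min\{|x|^b|u|^{p-1},C|u|^\alpha\}u$ and $C$ is large. This nonlinearity satisfies $|g(x,u)-g(x,v)|\lesssim(|u|^\alpha+|v|^\alpha)|u-v|$ uniformly in $x$, with $(N-2)\alpha<4$. For such equations $H^1$ solutions are unique, and they conserve the mass and $\frac12\|\nabla u\|_{L^2}^2-\int\!\int_0^{|u|}g(x,s)\,ds\,dx$; see \cite[Section 3.2 and Theorem 4.3.1]{Cazenave}. The last quantity is $E(u)$, because $\alpha<p-1$ implies $g(x,s)=|x|^bs^p$ for $0\leq s\leq|u(t,x)|$.
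\end{proof}

\section{Global existence and energy scattering}\label{S4}

In this section $u$ is the solution with data satisfying \eqref{threshold}.

\subsection{Global existence}
We begin with the usual trapping argument \cite{HR}, which is valid in the whole range \eqref{range}.

\begin{lemma}\label{lem-trap}
The solution is global and bounded in $H^1$, and $\theta:=\sup_{t\geq0}\Lambda(u(t))^{A-2}<1$.
\end{lemma}

\begin{proof}
The function $G(s)=\frac{s^2}{2}-\frac{s^A}{A}$ is strictly increasing on $[0,1]$. By \eqref{GN},
\[
E(f)M(f)^{\sigc}\geq\|\nabla Q\|_{L^2}^2\|Q\|_{L^2}^{2\sigc}\,G(\Lambda(f)),
\]
with equality for $f=Q$. Thus \eqref{threshold} and the conservation laws give $\sup_tG(\Lambda(u(t)))<G(1)$. Since $\Lambda(u_0)<1$, continuity gives $\sup_t\Lambda(u(t))<1$. As the mass is constant, $u$ is bounded in $H^1$, hence global.
\end{proof}

\subsection{Morawetz estimate}
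For the rest of the section we work under the assumptions of Theorem \ref{theo-main}. Fix $0<\eps\leq\frac12$ with $\alpha\geq\frac4N+3\eps$. For $R\geq1$ and $z=(x,y)\in\R^N\times\R^N$, define
\[
\tau(\cdot):=\Big(\frac{|\cdot|}{R}\Big)^{\eps},\qquad \omega(z):=(1+\tau(z))^{-1/\eps},\qquad h(x):=\frac1{1+2\tau(x)}.
\]
Our multiplier is the vector field $X(z):=\omega(z)z$. It is close to $z$ near the origin, and $|X|\leq R$. With $\kappa:=\frac{\tau(z)}{1+\tau(z)}=1-\omega^\eps$, we have
\begin{equation}\label{deriv}
z\cdot\nabla\omega=-\kappa\omega,\qquad z\cdot\nabla\kappa=\eps\kappa(1-\kappa).
\end{equation}

\begin{lemma}[Coercivity]\label{lem-coer}
If $R$ is large enough, then for all $t\geq0$ and $y\in\R^N$,
\[
\frac A{p+1}\int\omega(x,y)|x|^b|u(t,x)|^{p+1}dx\leq\int\omega(x,y)h(x)|\nabla u(t,x)|^2dx.
\]
\end{lemma}

\begin{proof}
Put $f=|u(t)|$, $w=\omega(\cdot,y)h$ and $K=\int w|\nabla f|^2dx$. Since $|\nabla f|\leq|\nabla u|$, it is enough to bound the left side by $K$. Let $0<\delta<1$. The implicit constants below do not depend on $t,y,\delta,R$.

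\emph{Small amplitudes.} By \eqref{decay} and $R\geq1$,
\begin{equation}\label{gain}
f^{3\eps}\lesssim\delta^\eps\scal{x}^{-\eps}\lesssim\delta^\eps h\qquad\text{on }\{f\leq\delta\}.
\end{equation}
Moreover $|x||\nabla_x\omega|\leq\omega$ and $|x||\nabla h|\leq\eps h$, so Lemma \ref{lem-wGN} applies to $w$. Together with \eqref{alpha}, this gives
\begin{equation}\label{small}
\int_{f\leq\delta}\omega|x|^bf^{p+1}dx\lesssim\delta^\eps\int wf^{2+\frac4N}dx\lesssim\delta^\eps K.
\end{equation}

\emph{Large amplitudes.} Let $g=(f-\delta^2)_+$. Then $g\geq(1-\delta)f$ on $\{f>\delta\}$, and $\Lambda(g)\leq\Lambda(u(t))$. By \eqref{decay}, $g$ vanishes outside a ball $\{|x|\leq L\}$, where $L$ depends on $\delta$ but not on $t$. From $\omega(x,y)\leq\omega(0,y)$, \eqref{GN} and Lemma \ref{lem-trap} we get
\[
\frac A{p+1}\int_{f>\delta}\omega|x|^bf^{p+1}dx\leq\frac{\omega(0,y)}{(1-\delta)^{p+1}}\,\frac{A}{p+1}P(g)\leq\frac{\theta\,\omega(0,y)}{(1-\delta)^{p+1}}\int_{|x|\leq L}|\nabla f|^2dx.
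\]
Since $1+\tau(z)\leq(1+\tau(x))(1+\tau(y))$, we have $\omega(0,y)\leq(1+2\tau(x))^{1+\frac1\eps}w(x)$.

Adding the two parts, we bound the left side in the lemma by
\[
\Big(C\delta^\eps+\theta(1-\delta)^{-p-1}\big(1+2(L/R)^\eps\big)^{1+\frac1\eps}\Big)K.
\]
As $\theta<1$, the factor in front of $K$ is less than $1$ if we choose first $\delta$ small and then $R$ large.
\end{proof}

\begin{proposition}[Morawetz estimate]\label{prop-mora}
The solution satisfies \eqref{mora}.
\end{proposition}

\begin{proof}
Fix $R$ as in Lemma \ref{lem-coer} and put $V=|x|^b|u|^{p-1}$. The function $U(t,z)=u(t,x)u(t,y)$ solves $i\partial_tU+\Delta_zU=-WU$ on $\R^{2N}$, where $W=V(t,x)+V(t,y)$. The action
\[
\mathcal M(t):=2\ima\int\overline U\,X\cdot\nabla U\,dz
\]
satisfies $|\mathcal M(t)|\lesssim R$, and the Morawetz identity reads
\begin{equation}\label{identity}
\mathcal M'(t)=-\int\Delta(\dive X)|U|^2dz+4\rea\sum_{j,l}\int\partial_jX_l\,\partial_j\overline U\,\partial_lU\,dz+2\int|U|^2X\cdot\nabla W\,dz.
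\end{equation}
Its validity at our regularity is checked in Remark \ref{rem-reg}. Call the three terms (I), (II), (III).

\textbf{Step 1. The bilaplacian term.} By \eqref{deriv}, $\dive X=(2N-1)\omega+\omega^{1+\eps}$. On radial functions $|z|^2\Delta=(z\cdot\nabla)^2+(2N-2)z\cdot\nabla$, so
\[
-|z|^2\Delta(\omega^\ell)=\ell\kappa\omega^\ell\big(2N-2-\ell\kappa+\eps(1-\kappa)\big).
\]
For $\ell=1$ and $\ell=1+\eps$ the last factor is at least $\frac12$, because $N\geq2$. Hence
\[
-\Delta(\dive X)\geq\frac{\kappa\omega}{|z|^2}\geq c\scal{z}^{-3}\geq c\scal{x}^{-3}\scal{y}^{-3}
\]
with $c=c(R,\eps)>0$. Therefore $\text{(I)}\geq c\big(\int\scal{x}^{-3}|u|^2dx\big)^2$.

\textbf{Step 2. The kinetic term.} With $e=z/|z|$, the matrix $(\partial_jX_l)$ equals
\[
\omega\,(\mathrm{Id}-\kappa\,e\otimes e)=\omega\,(\mathrm{Id}+\tau(z)\,e\otimes e)^{-1}.
\]
For $\zeta=(\xi,\eta)\in\mathbb C^N\times\mathbb C^N$ we have, since $\eps\leq2$,
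\[
\tau(z)|e\cdot\zeta|^2\leq2\tau(z)\frac{|x|^2|\xi|^2+|y|^2|\eta|^2}{|z|^2}\leq2\tau(x)|\xi|^2+2\tau(y)|\eta|^2.
\]
In other words, $\mathrm{Id}+\tau(z)e\otimes e$ is at most the block diagonal matrix $\mathrm{diag}(h(x)^{-1},h(y)^{-1})$. Inversion reverses the order of positive matrices, so $(\partial_jX_l)\geq\omega\,\mathrm{diag}(h(x),h(y))$. By the symmetry between $x$ and $y$,
\[
\text{(II)}\geq8\iint\omega\,h(x)|\nabla u(x)|^2|u(y)|^2dx\,dy.
\]

\textbf{Step 3. The nonlinear term.} We have
\[
|u|^2\nabla V=\frac{p-1}{p+1}\nabla\big(|x|^b|u|^{p+1}\big)+\frac{2b}{p+1}\,x|x|^{b-2}|u|^{p+1}.
\]
We use the symmetry again, integrate by parts in $x$, and note that $\dive_x(\omega x)\leq N\omega$:
\begin{align*}
\text{(III)}&=-\frac4{p+1}\iint\big((p-1)\dive_x(\omega x)-2b\omega\big)|x|^b|u(x)|^{p+1}|u(y)|^2dx\,dy\\
&\geq-\frac{8A}{p+1}\iint\omega\,|x|^b|u(x)|^{p+1}|u(y)|^2dx\,dy.
\end{align*}

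Lemma \ref{lem-coer}, applied for each $y$, shows that $\text{(II)}+\text{(III)}\geq0$. Thus
\[
\mathcal M'(t)\geq c\Big(\int\scal{x}^{-3}|u(t,x)|^2dx\Big)^2,
\]
and \eqref{mora} follows because $\mathcal M$ is bounded.
\end{proof}

\begin{remark}\label{rem-reg}
Identity \eqref{identity} is understood after integration over a compact time interval. For a regular solution of $i\partial_tU+\Delta U=-H$ it is the usual integration by parts, with $\rea(\overline U\nabla H-\overline H\nabla U)$ in place of $|U|^2\nabla W$. The origin contributes nothing, since $|\nabla^jX|\lesssim|z|^{1-j}$ for $j\leq3$ and $2N\geq4$. Apply this to $U=u\otimes u$ and $H=F(u)\otimes u+u\otimes F(u)$, with $u$ and $F(u)$ replaced by their spatial mollifications. The action and the first two terms pass to the limit by convergence in $C_tH^1$ and Hardy's inequality on $\R^{2N}$. In the third, each summand is $X$ times a product of two factors, one in each variable. One factor pairs $u$ with $u$ or $\nabla u$ and converges in $L^\infty_tL^1$. The other pairs $F(u)$ or $\nabla F(u)$ with $u$ or $\nabla u$, and converges in $L^1_tL^1$ by Proposition \ref{prop-lwp}.
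\end{remark}

\subsection{Proof of Theorem \ref{theo-main}}\label{SS-proof}
We first deduce from \eqref{mora} that, for $n>\frac N2$ close to $\frac N2$ and $k$ as in \eqref{exponents},
\begin{equation}\label{global}
|u|^\alpha\in L^k([0,\infty),L^n).
\end{equation}
Put $\mu=2n-N=2n/k$, $f=|u(t)|$ and $m(t)=\int\scal{x}^{-3}f^2dx$. By \eqref{decay}, $\int\min\{f,1\}^8dx\lesssim m(t)$. H\"older's inequality gives
\[
\int f^{\alpha n}dx\leq\int\min\{f,1\}^{8\mu}\big(f^{\alpha n-8\mu}+f^{\alpha n}\big)dx\lesssim m(t)^\mu\,\big\|f^{\alpha n-8\mu}+f^{\alpha n}\big\|_{L^{\frac1{1-\mu}}}.
\]
As $n\downarrow\frac N2$, both $\frac{\alpha n-8\mu}{1-\mu}$ and $\frac{\alpha n}{1-\mu}$ tend to $\frac{\alpha N}2\in(2,2^*)$. For $n$ close to $\frac N2$ the last norm is therefore bounded, by Sobolev's inequality. Hence $\|f^\alpha\|_{L^n}^k\lesssim m(t)^2$, which proves \eqref{global}.

By the Strichartz estimates and \eqref{nonlinear}, for $I=[T,T']$,
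\[
\|u\|_{L^q(I,W^{1,r})}\leq C+C\||u|^\alpha\|_{L^k([T,\infty),L^n)}\|u\|_{L^q(I,W^{1,r})},
\]
with $C$ independent of $T$ and $T'$. The left side is finite by Proposition \ref{prop-lwp}, and \eqref{global} allows us to absorb the last term when $T$ is large. Letting $T'\to\infty$, we obtain $u\in L^q([T,\infty),W^{1,r})$, and then $F(u)\in L^{q'}([T,\infty),W^{1,r'})$ by \eqref{nonlinear}. Consequently
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^{q'}([t_1,t_2],W^{1,r'})}\to0\qquad\text{as }t_1,t_2\to\infty.
\]
Thus $u^+=\lim_{t\to\infty}e^{-it\Delta}u(t)$ exists in $\Hr$, and Theorem \ref{theo-main} is proved.\qed

\section{The remaining inter-critical powers}\label{S5}

We need one more linear estimate, the weighted Strichartz inequality for radial functions (cf.\ \cite{KTV,KVZ}). If $(i\partial_t+\Delta)u=H_1+H_2$ with $u,H_1,H_2$ radial, $t_0\in I$ and $(q,r)$ is admissible, then
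\begin{equation}\label{wStri}
\big\||x|^{\frac{N-1}2}u\big\|_{L^4(I,L^\infty)}\lesssim\|u(t_0)\|_{L^2}+\|H_1\|_{L^{q'}(I,L^{r'})}+\|H_2\|_{L^1(I,L^2)}.
\end{equation}
Indeed, the Fourier transform of the measure on the unit sphere is $O(|\xi|^{-\frac{N-1}2})$, so the kernel of $e^{it\Delta}$ on radial functions is $O(|t|^{-\frac12}(|x||y|)^{-\frac{N-1}2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give \eqref{wStri} for free solutions. The term $H_2$ is then handled by Minkowski's inequality, and $H_1$ by the dual Strichartz estimate and the Christ--Kiselev lemma \cite{CK}, which applies because $q'<4$.

\begin{proof}[Proof of Theorem \ref{theo-gap}]
Put $\beta=\frac{2b}{N-1}$ and $\alpha_0=p-1-\beta$. By Theorem \ref{theo-main} we may assume $0<\alpha_0\leq\frac4N$. Note that $N\alpha_0+\beta=2A>4$. Choose $\alpha_1>\frac4N$ so close to $\frac4N$ that $\alpha_1\leq4$, $(N-2)\alpha_1<4$, and $\lambda:=\alpha_0/\alpha_1\in(0,1)$ satisfies $4\lambda+\beta\geq4$. The function $v=|x|^{\frac{N-1}2}|u|$ is bounded by Lemma \ref{lem-trap} and \eqref{radial}, so
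\begin{equation}\label{V}
V=|x|^b|u|^{p-1}=|u|^{\alpha_0}v^\beta\lesssim(|u|^{\alpha_1})^\lambda(v^4)^{1-\lambda}.
\end{equation}

\textbf{Step 1. The Morawetz estimate.} In the proof of \eqref{mora}, the condition $\alpha\geq\frac4N+3\eps$ was used only in \eqref{small}. Take now $0<\eps\leq\frac12$ with $3\eps\leq\lambda(\alpha_1-\frac4N)$, and keep the notation of Lemma \ref{lem-coer}. By \eqref{V} and \eqref{gain}, $V\lesssim\delta^\eps h\,(f^{4/N}+v^4)$ on $\{f\leq\delta\}$. The radial function $w^{1/2}|x|^{N-1}$ increases with $|x|$, because $|x||\nabla w|\leq\frac32w$. Hence
\[
w^{\frac12}v^2\leq2\int_{|x|}^\infty w^{\frac12}f\,|\partial_sf|\,s^{N-1}ds\lesssim\|f\|_{L^2}K^{\frac12},
\]
and so $\int wv^4f^2dx\lesssim K$. The left side of \eqref{small} is thus still $O(\delta^\eps K)$, and \eqref{mora} holds. The first part of Section \ref{SS-proof} then gives $n>\frac N2$ such that $|u|^{\alpha_1}\in L^k([0,\infty),L^n)$.

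\textbf{Step 2. Scattering.} For $|x|\leq1$ we have $v^4\lesssim v^{\alpha_1}\leq|u|^{\alpha_1}$. By \eqref{V} and Young's inequality, for every $\eta>0$,
\[
V\leq C_\eta|u|^{\alpha_1}+\eta\,v^4\mathbf 1_{|x|>1}.
\]
Insert this in $|F(u)|+|\nabla F(u)|\lesssim V(|u|+|\nabla u|+|x|^{-1}|u|)$, and split $F(u)$ and $\nabla F(u)$ in proportion to the two resulting radial majorants. The first part is estimated in $L^{q'}L^{r'}$ as in \eqref{nonlinear}. The $L^1L^2$ norm of the second is $\lesssim\eta\|v\|_{L^4L^\infty}^4$. By the Strichartz estimates and \eqref{wStri}, the continuous function
\[
Z(T'):=\|u\|_{L^q([T,T'],W^{1,r})}+\|v\|_{L^4([T,T'],L^\infty)}
\]
satisfies $Z(T)=0$ and
\[
Z\leq C_0+C_0C_\eta\||u|^{\alpha_1}\|_{L^k([T,\infty),L^n)}Z+C_0\eta Z^4,
\]
where $C_0$ is independent of $\eta,T,T'$. Take $\eta=(8C_0)^{-4}$, and then $T$ so large that the middle term is at most $Z/2$. Then $Z\leq8C_0$ implies $Z\leq4C_0$, so $Z\leq4C_0$ for all $T'$. It follows that $F(u)$ and $\nabla F(u)$ belong to $L^{q'}L^{r'}+L^1L^2$ on $[T,\infty)$. As before, $e^{-it\Delta}u(t)$ converges in $\Hr$.
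\end{proof}

\end{document}
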